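# Exchange echo in a clock interferometer for Heisenberg-scaling metrology under technical noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geometric phase amplification frees a clock interferometer from technical phase noise, but its inverse variance grows only linearly with the atom number $N$. Here, we show that entangling the input cannot change this scaling when the fringes are imaged directly. The Fisher information is at most $N/4+O(1)$, and we find the sharp coefficient for every detector efficiency and resolution. We then exceed this limit by placing two opposite spin-exchange pulses around the signal. The inverse variance, obtained in closed form, grows as $N^2$. This holds for an unentangled input, a camera that is inefficient and blind to the clock state, and arbitrarily strong common-mode phase noise. When atoms are lost during the interrogation, the sequence asymptotically attains the ultimate loss limit. For 5000 atoms and ideal pulses, we calculate a gain of 33.9 dB over the reference against which 8.8 dB was measured.

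---

A clock interferometer sends atoms carrying an internal two-level clock along two paths and compares the tick rates on them [1]. Zhou *et al.* [2] showed that, near the point where the fringes of the two clock states cancel, a geometric phase amplifies this signal without amplifying technical noise. They inferred a gain of 8.8 dB, projected a gain proportional to $N$, and suggested adding spin squeezing. The mechanism has since been carried over to Ramsey interferometry [3].

Entanglement also helps under common-mode noise. Squeezed ensembles reach $\Delta\phi^2\propto N^{-4/3}$ [4], and decoherence-free or two-mode squeezed states reach $N^{-2}$ [5–7]. However, when such states are read out atom by atom, any fixed detection inefficiency restores $N^{-1}$ scaling [8]. An interaction applied after the signal is the known remedy for poor detection [9,10], and a twisting echo has been combined with a differential measurement [11].

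Here, we construct an echo in which every pulse commutes with the technical noise. Its interaction is the one that Lewis-Swan *et al.* [12] proposed for squeezing two opposed spins, and its time reversal follows Davis *et al.* [9]. Our contributions are a sharp limit for direct imaging, an exact solution of the echo that exceeds it, and a proof that the echo is asymptotically optimal under loss. All derivations are in the supplementary material (SM).

We first fix the model. Each of $N$ bosons has a path spin $\boldsymbol\sigma$ and a clock spin $\boldsymbol\tau$, with totals $\mathbf J=\frac12\sum_j\boldsymbol\sigma^j$ and $\mathbf T=\frac12\sum_j\boldsymbol\tau^j$. The interrogation applies

$$
\exp[-i\phi H-i(\xi+\lambda\phi)J_z-i\zeta T_z],\qquad H=\tfrac14\sum_j\sigma_z^j\tau_z^j. \tag{1}
$$

The signal $\phi$ is the difference between the interferometer phases of the two clock states. The path phase $\xi$ and the clock phase $\zeta$ are technical noise, common to all atoms and random from cycle to cycle. The constant $\lambda$ describes the mean fringe shift caused by the signal, and equals $3/2$ in Ref. [2].

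The camera detects each atom with probability $\kappa$ and does not see its clock state. For a cloud spanning many fringes, it records the position $\vartheta$ within a fringe through the measurement

$$
\kappa\,[1+r(\sigma_x\cos\vartheta+\sigma_y\sin\vartheta)]\,d\vartheta/2\pi, \tag{2}
$$

where $r\le1$ accounts for finite resolution. We write $q=\kappa r^2>0$.

One might expect a well-chosen entangled input to give Heisenberg scaling in this apparatus, since fringe imaging with a stable phase can beat shot noise [13]. Technical noise rules this out. Let $\xi$ be Gaussian with standard deviation $\Delta\xi$. For **every** input state, every $\phi$, and every analysis of the image, the Fisher information per cycle obeys

$$
F\le\frac{q}{2-q}\,\frac{N+8}{4}+\frac{(|\lambda|+1/2)^2}{\Delta\xi^2}. \tag{3}
$$

The last term vanishes for a uniformly random $\xi$. The coefficient of $N$ is sharp: squeezed inputs approach it, while unentangled atoms already reach $qN/8$. Input entanglement is therefore worth at most 3 dB at large $N$.

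To go further, we act on the atoms after the signal. We start from the working point of Ref. [2], with equal clock populations and a bias phase $\pi$, and add a radio-frequency pulse of area $\beta\in(0,\pi/2)$. Every atom is then in the same state $u$. With $U=e^{-i\chi\mathbf J^2}$, the sequence is

$$
u^{\otimes N}\ \to\ U\ \to\ \text{interrogation}\ \to\ U^\dagger\ \to\ e^{-i\pi H}\ \to\ \text{image}. \tag{4}
$$

The pulse $U$ is produced by cavity-mediated spin exchange on the clock transition [14], whose sign is set by the cavity detuning. The last pulse is a field gradient that revives the fringes. From the $n$ detected atoms we form

$$
R=\sum_j e^{i\vartheta_j},\qquad Z=|R|^2-n.
$$

All pulses in Eq. (4) commute with $J_z$ and $T_z$. Hence the distribution of $(|R|,n)$ is **exactly independent** of $\xi$ and $\zeta$, whatever their statistics and whenever they act after the preparation.

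The mechanism is simple. At the working point, the two clock states have opposite path Bloch vectors, so $|\mathbf J|$ is only of order $\sqrt N$. The exchange pulse rotates this pair about $\mathbf J$. The signal displaces $\mathbf J$ by about $N\phi/4$, so the reversed pulse fails to undo the rotation. The remaining tilt changes the final visibility by an amount of order $G\phi$, where

$$
G=\frac{N-1}{2}\sin\chi\,\cos^{N-1}\!\chi\,\Big[1-\frac{N-2}{3}\tan^2\chi\Big]. \tag{5}
$$

Write $c=\cos\beta$ and $s=\sin\beta$. For every $N\ge2$, the sensitivity $\Delta\phi^2=\operatorname{Var}Z/(\partial_\phi\langle Z\rangle)^2$ at $\phi=0$ is exactly

$$
\frac1{\Delta\phi^2}=\frac{q^2NG^2s^2\,[(N-2)c^2+2]^2}{(N-1)\,[(N-2)\,qc^2(2-qc^2)+4-q^2c^4/2]}. \tag{6}
$$

Choosing $\beta=\pi/4$ and $N\chi^2=3-\sqrt6$ gives, for large $N$,

$$
\frac1{\Delta\phi^2}\simeq\frac{(3-\sqrt6)\,e^{\sqrt6-3}}{12}\,\frac{qN^2}{4-q}\approx0.0265\,\frac{qN^2}{4-q}. \tag{7}
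$$

This is Heisenberg scaling for every $q>0$. By Eq. (3), no sequence that images the fringes directly after the signal can match it.

Next, suppose that each atom survives the interrogation with probability $\eta<1$, independently of its state. Then every input and every measurement obey the known limit [8]

$$
F\le\frac{\eta N}{4(1-\eta)}+\frac{\lambda^2}{\Delta\xi^2}. \tag{8}
$$

To attain it, we set $\chi=\gamma/N$ and make the reversed pulse stronger by the factor $1/\eta$. (Unequal pulses have been studied for one-axis twisting [15].) We use the estimator

$$
\hat\phi=\frac{2(c-\hat v)}{\gamma sc},\qquad \hat v=\frac{2|R|}{rn}.
$$

For $\phi=h/\sqrt N$ with any fixed $h$, the single-cycle error $\sqrt N(\hat\phi-\phi)$ converges as $N\to\infty$ to a centred normal variable with variance

$$
\frac{4(1-\eta)}{\eta c^2}+\frac{4(2-r^2c^2)}{\eta q\gamma^2s^2c^2}. \tag{9}
$$

With $s^2=1/\gamma$, this equals $4(1-\eta)/\eta+O(1/\gamma)$, which matches Eq. (8) as $\gamma$ grows. In this limit, the technical noise, the unresolved clock state, and the imperfect camera cost nothing.

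The table compares the schemes at $N=5000$, with $\lambda=3/2$ and $\Delta\xi\ge0.1$ rad. The fourth row is Eq. (8) with $\eta$ replaced by the detector efficiency. It bounds any atom-by-atom readout of the states in Refs. [4–7].

| Scheme | $\Delta\phi^{-2}$ per cycle | Gain |
|---|---|---|
| Single-state reference, measured [2] | 89 | 0 dB |
| Geometric phase amplification, measured [2] | 670 | 8.8 dB |
| Any input, direct imaging, $q=1$ | $\le1652$ | $\le12.7$ dB |
| Any input, state-resolved counting, 90% efficiency | $\le1.15\times10^4$ | $\le21.1$ dB |
| Exchange echo, $q=0.9$, calculated | $1.9\times10^5$ | 33.3 dB |
| Exchange echo, $q=1$, calculated | $2.2\times10^5$ | 33.9 dB |

These results are theoretical, and the echo requires a cavity that the apparatus of Ref. [2] does not have. We assume exact preparation, uniform and unitary exchange pulses, and a calibrated $r$. Cavity dissipation is not included and will reduce the gain [12]. Equation (6) is a local sensitivity without interrogation loss; a 10% loss would cap the echo at the fourth row of the table. With perfect state-resolved detection, cat states ($N^2/4$ [5]) and Lieb–Mattis states ($N^2/12$ [6]) have larger prefactors than Eq. (7). The advantage of the echo is that its scaling survives any fixed detection inefficiency.

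In summary, direct imaging confines a noisy clock interferometer to linear scaling, whatever its input. An exchange echo at the geometric-phase working point raises the gain over a technical-noise-limited interferometer from order $N$ to order $N^2$ with the same camera. Under atom loss, it asymptotically reaches the best precision that quantum mechanics allows.

---

# Supplementary material

## Details of the pulse sequence

Let $\tau_z=+1$ on the clock state $|2\rangle$. Up to common path and clock phases, the balanced state of Ref. [2] at bias $\pi$ is

$$
u_0=(|{+x}\rangle|2\rangle+|{-x}\rangle|1\rangle)/\sqrt2.
$$

It satisfies $\tau_zu_0=\sigma_xu_0$ and $\tau_xu_0=\sigma_zu_0$. The state $u=e^{i\beta\tau_y/2}u_0$ therefore has a maximally mixed path spin and obeys

$$
\tau_zu=\sigma_mu,\qquad \mathbf m=(c,0,s). \tag{S1}
$$

Here $\sigma_m=\mathbf m\cdot\boldsymbol\sigma$. We complete $\mathbf m$ to a right-handed frame $(\mathbf m,\mathbf y,\boldsymbol\ell)$ with $\boldsymbol\ell=(-s,0,c)$.

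For bosons, swapping the path labels of two atoms is the same as swapping their clock labels, so $\mathbf J^2=\mathbf T^2$. A cavity coupled equally to both wave packets generates $T_+T_-=\mathbf J^2-T_z^2+T_z$ [14]. Functions of the clock populations commute with all later steps and are invisible to the camera. This interaction thus implements $U$.

The noise factors in Eq. (1) can likewise be moved to the end of the sequence. There, $J_z$ only shifts all $\vartheta_j$ equally and $T_z$ has no effect. We may therefore set $\xi=\zeta=\lambda=0$ when analysing the echo.

## Sensitivity calculation for the echo

**Amplification factor.** Let $\operatorname{tr}$ be the normalised trace over the $N$ path spins. Single out one atom, with path spin $\boldsymbol\sigma$, and let $\mathbf K$ be the total path spin of the others. Since $\mathbf J^2=\mathbf K^2+\mathbf K\cdot\boldsymbol\sigma+3/4$,

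$$
\boldsymbol\sigma(\chi)\equiv U^\dagger\boldsymbol\sigma U=e^{i\chi\mathbf K\cdot\boldsymbol\sigma}\,\boldsymbol\sigma\, e^{-i\chi\mathbf K\cdot\boldsymbol\sigma}.
$$

A rotation-invariant tensor of rank three is proportional to the Levi-Civita tensor. We can therefore define $G$ by

$$
\operatorname{tr}[\sigma_a(\chi)K_b\sigma_e]=G\ \mathbf a\cdot(\mathbf b\times\mathbf e). \tag{S2}
$$

Put $C(\chi)=\operatorname{tr}[\boldsymbol\sigma(\chi)\cdot\boldsymbol\sigma]$. From $\boldsymbol\sigma'(0)=2\mathbf K\times\boldsymbol\sigma$ and $\operatorname{tr}[\boldsymbol\sigma(\chi)\cdot\boldsymbol\sigma(\chi')]=C(\chi-\chi')$, we get $G=-C'(\chi)/12$.

Consider the sector where $\mathbf K$ has spin $k$, and let $d=2k+1$. The operator $\mathbf K\cdot\boldsymbol\sigma$ has eigenvalues $k$ and $-k-1$, with weights $(k+1)/d$ and $k/d$. Half the partial trace of $e^{-i\chi\mathbf K\cdot\boldsymbol\sigma}$ over $\boldsymbol\sigma$ is thus the scalar

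$$
f_k=[(k+1)e^{-i\chi k}+ke^{i\chi(k+1)}]/d.
$$

The identity $\sum_a\sigma_aX\sigma_a=2\operatorname{Tr}_\sigma X-X$ shows that this sector contributes

$$
4|f_k|^2-1=3-2(1-d^{-2})(1-\cos d\chi)
$$

to $C$. Its contribution to $G$ is $(d-1/d)\sin(d\chi)/6$.

The sector has probability $d^2\binom{N}{(N-d)/2}/(N2^{N-1})$. If $\nu$ is a sum of $N$ independent random signs, it follows that

$$
G=\frac{\mathbb E[(\nu^3-\nu)\sin\nu\chi]}{6N}=\frac{(\partial_\chi^3+\partial_\chi)\cos^N\!\chi}{6N}.
$$

Carrying out the derivatives gives Eq. (5).

**Slope.** By Eq. (2), the mean of $Z$ is that of $\kappa^2r^2\sum_{j\ne k}\sigma_+^j\sigma_-^k$. Also, $e^{i\pi H}\sigma_\pm e^{-i\pi H}=\pm i\tau_z\sigma_\pm$. With $\Psi=u^{\otimes N}$ and $H_\chi=U^\dagger HU$, we obtain at $\phi=0$

$$
\partial_\phi\langle Z\rangle=-2\kappa^2r^2\operatorname{Im}\langle\Psi|H_\chi O|\Psi\rangle,\qquad O=\sum_{j\ne k}(\tau_z\sigma_+)^j(\tau_z\sigma_-)^k.
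$$

Equation (S1) and $2\sigma_\pm\sigma_m=c-is\sigma_y\pm\sigma_\ell$ give

$$
O\Psi=\big[\text{real constant}-ics(N-1)J_y-s^2J_y^2-J_\ell^2\big]\Psi. \tag{S3}
$$

The constant does not contribute to the imaginary part. For any permutation-invariant path operator $X$, applying Eq. (S1) to the bra gives

$$
\langle\Psi|H_\chi X|\Psi\rangle=\tfrac N4\operatorname{tr}[\sigma_m\sigma_z(\chi)X].
$$

For Hermitian $X$, the real part of this trace is $\operatorname{tr}[\sigma_z(\chi)\{X,\sigma_m\}]/2$ and its imaginary part is $\operatorname{tr}[\sigma_z(\chi)[X,\sigma_m]]/2i$. We need

$$
\{J_y,\sigma_m\}=2K_y\sigma_m,\qquad [J_y^2,\sigma_m]=-2iK_y\sigma_\ell,\qquad [J_\ell^2,\sigma_m]=2iK_\ell\sigma_y.
$$

By Eq. (S2), the real part for $X=J_y$ is $-cG$. The imaginary parts for $X=J_y^2$ and $X=J_\ell^2$ both equal $-sG$. Inserting these in Eq. (S3) yields

$$
\partial_\phi\langle Z\rangle=-\tfrac12\kappa^2r^2NGs\,[(N-2)c^2+2]. \tag{S4}
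$$

**Variance.** At $\phi=0$, the two exchange pulses cancel and the atoms are independent. Let $w_j=e^{i\vartheta_j}$ for a detected atom and $w_j=0$ otherwise. Then

$$
|\mathbb Ew|=\mu=\kappa rc/2,\qquad \mathbb E|w|^2=\kappa,\qquad \mathbb Ew^2=0.
$$

In $Z=2\sum_{j<k}\operatorname{Re}(w_j\bar w_k)$, each summand has variance $\kappa^2/2-\mu^4$. Two summands sharing one atom have covariance $\mu^2(\kappa/2-\mu^2)$. Therefore

$$
\operatorname{Var}Z=N(N-1)\big[4(N-2)\mu^2(\kappa/2-\mu^2)+\kappa^2-2\mu^4\big]. \tag{S5}
$$

Equations (S4) and (S5) give Eq. (6). For fixed $x=\chi\sqrt N$,

$$
G/\sqrt N\to\tfrac12x(1-x^2/3)e^{-x^2/2},
$$

which peaks at $x^2=3-\sqrt6$. This gives Eq. (7).

## Precision limit of direct imaging

We prove Eq. (3) by the purification method of Ref. [8]. The new ingredient is a two-atom generator that uses Bose symmetry.

**Removing the common phase.** The evolution and the measurement commute with $T_z$, and $F$ is convex. It suffices to take a pure input with $T_z=t$, where $|t|\le N/2$. Define

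$$
\omega=\frac{1-q}{2-q},\qquad H'=H-(1-\omega)\frac{J_zT_z}{N}.
$$

Up to a global phase, Eq. (1) is $e^{-i\phi H'-i\xi'J_z}$, with $\xi'=\xi+[\lambda+(1-\omega)t/N]\phi$.

Revealing $\xi'$ can only increase $F$. The information in $\xi'$ itself is at most the last term of Eq. (3). It remains to bound the information $F_0$ at fixed $\xi'$. Let $\psi$ be the state that reaches the camera.

**Purifying the camera.** Let $e_k=e^{ik\vartheta}/\sqrt{2\pi}$, and let $\epsilon_\pm=(\sqrt{1+r},\pm\sqrt{1-r})/\sqrt2$ be states of an auxiliary qubit, so that $\langle\epsilon_+|\epsilon_-\rangle=r$. Let $l_\pm$ be orthonormal states of an undetected atom. The measurement (2) is realised by the isometry

$$
V|\pm\rangle=\sqrt\kappa\,e_{\pm1/2}\,\epsilon_\pm\ \oplus\ \sqrt{1-\kappa}\ l_\pm,
$$

where $|\pm\rangle$ are the eigenstates of $\sigma_z$. Write $\mathcal V=V^{\otimes N}$.

Take any Hermitian $\Gamma$ that is diagonal in the recorded outcomes. It may act freely on the clock spins and the auxiliary states. Since $\Gamma$ changes no outcome probability, the Cauchy–Schwarz inequality gives

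$$
F_0\le4\,\|\mathcal VH'\psi-\Gamma\mathcal V\psi\|^2. \tag{S6}
$$

**Choosing the generator.** Define

$$
W=e^{i\vartheta}|\epsilon_+\rangle\langle\epsilon_-|\ \oplus\ |l_+\rangle\langle l_-|,\qquad
S=\frac{\sqrt{1-r^2}\,X_{\rm aux}\ \oplus\ (|l_+\rangle\langle l_+|-|l_-\rangle\langle l_-|)}{1-q},
$$

where $X_{\rm aux}$ is the Pauli $x$ matrix of the auxiliary qubit. Direct evaluation gives

$$
WV=V\sigma_++\sqrt q\,|e_{3/2}\epsilon_+\rangle\langle+|,\qquad
W^\dagger V=V\sigma_-+\sqrt q\,|e_{-3/2}\epsilon_-\rangle\langle-|, \tag{S7}
$$

as well as $V^\dagger SV=\sigma_z$ and $V^\dagger S^2V=1/(1-q)$.

With $Y_{jk}=\tau_+^j\tau_-^k-\tau_-^j\tau_+^k$, we take

$$
\Gamma=\omega\Gamma_1+(1-\omega)\Gamma_2,\qquad
\Gamma_1=\frac14\sum_jS_j\tau_z^j,\qquad
\Gamma_2=\frac1N\sum_{j\ne k}W_jW_k^\dagger Y_{jk}.
$$

The first term is omitted when $q=1$. Clearly $\mathcal V^\dagger\Gamma_1\mathcal V=H$.

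For $\Gamma_2$, note that $Y_{jk}$ equals $\frac12(\tau_z^j-\tau_z^k)$ times the swap of the two clock labels. The same identity holds for the path spins. The product of the two swaps leaves a bosonic state unchanged, so

$$
\mathcal V^\dagger\Gamma_2\mathcal V\psi=\frac1{4N}\sum_{j<k}(\sigma_z^j-\sigma_z^k)(\tau_z^j-\tau_z^k)\,\psi=\Big(H-\frac{J_zT_z}N\Big)\psi.
$$

Thus $\mathcal V^\dagger\Gamma\mathcal V\psi=H'\psi$. Only the part of $\Gamma\mathcal V\psi$ outside the range of $\mathcal V$ survives in Eq. (S6).

**Bounding the remainder.** For $\Gamma_1$, this part is a sum of $N$ orthogonal vectors, with total squared norm $Nq/[16(1-q)]$. It is orthogonal to the part from $\Gamma_2$, which always has an atom in $e_{\pm3/2}$.

Label the modes $(\sigma_z,\tau_z)=(++),(+-),(-+),(--)$ by $1,2,3,4$, with annihilators $a_i$ and populations $n_i$. By Eq. (S7), the terms in which one atom leaves the range fall into four orthogonal classes, labelled by the mode that this atom came from. Their squared norms are $q/N^2$ times those of

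$$
a_3^\dagger a_2a_1\psi,\qquad a_4^\dagger a_1a_2\psi,\qquad a_1^\dagger a_4a_3\psi,\qquad a_2^\dagger a_3a_4\psi.
$$

The terms in which two atoms leave contribute $q^2\langle n_1n_4+n_2n_3\rangle/N^2$. The total is at most

$$
\frac q{N^2}\Big\langle n_1n_2(n_3+n_4)+n_3n_4(n_1+n_2)+2n_1n_2+2n_3n_4+n_1n_4+n_2n_3\Big\rangle.
$$

Since $n_1n_2\le(n_1+n_2)^2/4$, and likewise for $n_3n_4$, the cubic terms are at most $N(n_1+n_2)(n_3+n_4)/4\le N^3/16$. The quadratic terms are at most $2(n_1+n_3)(n_2+n_4)\le N^2/2$. Hence

$$
F_0\le\frac{N+8}4\Big[\frac{\omega^2q}{1-q}+(1-\omega)^2q\Big]=\frac{N+8}4\,\frac q{2-q}.
$$

This proves Eq. (3). Sharpness is shown at the end of the next section.

## Atom-loss analysis

**The limit.** We recall the argument of Ref. [8] in our normalisation. Reveal $\xi+\lambda\phi$, which carries information $\lambda^2/\Delta\xi^2$, and reveal which atoms were lost. Rotating the lost atoms has no observable effect. We may thus replace $H$ by $\frac14\sum_j\alpha_j\sigma_z^j\tau_z^j$, where $\alpha_j=1$ for survivors and $\alpha_j=-\eta/(1-\eta)$ otherwise.

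The $\alpha_j$ are independent, with mean zero and variance $\eta/(1-\eta)$. Four times the mean square of this generator is $\eta N/[4(1-\eta)]$, which gives Eq. (8).

**Large-$N$ convergence.** Identify a symmetric state of $M$ atoms with a vector in the Fock space over $u^\perp$ by discarding the atoms in $u$. Let $\mathcal N$ count the remaining atoms, and let $b^\dagger$ create them. For a bounded Hermitian one-atom operator $X$ with $\langle u|X|u\rangle=0$,

$$
\frac1{\sqrt M}\sum_jX_j=b^\dagger(Xu)\sqrt{1-\mathcal N/M}+\text{h.c.}+\mathcal E,
$$

where $\mathcal E$ conserves $\mathcal N$ and is bounded by $\|X\|\mathcal N/\sqrt M$.

On vectors with finitely many excitations, polynomials in these sums therefore converge to the same polynomials in the fields $\hat X=b^\dagger(Xu)+b(Xu)$. The fields have commutators $\langle u|[X,X']|u\rangle$ and vacuum covariances $\operatorname{Re}\langle u|XX'|u\rangle$.

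Our limiting generators are at most quadratic in the fields, so these vectors are analytic for them and form a core. Convergence of self-adjoint operators on a common core implies strong convergence of their unitaries [16]. Products of the unitaries then converge as well.

After applying the last gradient pulse and $V$, the camera variables are commuting bounded one-atom operators, and the same argument applies to them. Their joint characteristic function thus converges to the Gaussian one obtained from the linear Heisenberg equations of the fields.

**Attaining the limit.** Condition on the number $M$ of survivors, with $M/N\to\eta$, and use one Fock space for the survivors and one for the lost atoms. At $\phi=0$ and without exchange pulses, $\mathbb Ew=i\kappa rc/2$. By the delta method, $\sqrt M(\hat v-c)$ has the same limit as $M^{-1/2}\sum_jf_j$, where

$$
f=\frac{2\operatorname{Im}w}{\kappa r}-\frac{c\,|w|^2}\kappa,\qquad \operatorname{Var}f=\frac{2-r^2c^2}q.
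$$

Referred back to the atom before the last gradient pulse, $f$ has expectation operator $\sigma_x\tau_z-c$.

Let $Q$ and $Q'$ be the fields of $\sigma_y/2$ for the survivors and the lost atoms. Each has variance $1/4$. Let $P$ be the survivors' field of $(\sigma_z\tau_z-s)/4$. Equation (S1) gives

$$
[Q,P]=ic/4,\qquad [Q,\hat f]=-is,\qquad [P,\hat f]=0.
$$

It also shows that $Q$ and $\hat f$ have zero covariance. The fields of $\sigma_x$ and $\sigma_z$ commute with $Q$, $P$, $\hat f$, and each other, so they drop out.

The three steps of the echo act as follows.

1. The first pulse, $\exp[-i\gamma(\sqrt\eta\,Q+\sqrt{1-\eta}\,Q')^2]$, adds $2\gamma s(\eta Q+\sqrt{\eta(1-\eta)}\,Q')$ to $\hat f$.
2. The signal, $e^{-ih\sqrt\eta P}$, adds $h\sqrt\eta\,c/4$ to $Q$.
3. The reversed pulse acts on the survivors with strength $\chi/\eta$ and becomes $e^{i\gamma Q^2}$. It subtracts $2\gamma s$ times the shifted $Q$ from $\hat f$.

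The output is

$$
\hat f_{\rm out}=\hat f-2\gamma s\big[(1-\eta)Q-\sqrt{\eta(1-\eta)}\,Q'\big]-\tfrac12\gamma sc\sqrt\eta\,h.
$$

This is normal, with mean $-\gamma sc\sqrt\eta\,h/2$ and variance $(2-r^2c^2)/q+\gamma^2s^2(1-\eta)$. Since $\sqrt N\hat\phi$ has the same limit as $-2\hat f_{\rm out}/(\gamma sc\sqrt\eta)$, we obtain Eq. (9). Finally, $M/N\to\eta$ in probability, so dominated convergence removes the conditioning.

**Sharpness of Eq. (3).** Use the same limit without loss or exchange pulses. Take equal clock populations with equatorial path Bloch vectors giving a visibility $v\in(0,1)$. Then $|\partial_\phi v|=\sqrt{1-v^2}/2$.

The variance of $\sqrt N\hat v$ is $(2-r^2v^2)/q$. Of this, $1-v^2$ comes from one atomic quadrature, and the rest from vacuum modes outside the range of $V$. Preparing that quadrature in a squeezed vacuum, truncated to $N$ excitations, makes its share arbitrarily small without changing the slope. Hence $N\Delta\phi^2$ approaches

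$$
\frac4{1-v^2}\Big[\frac{2-r^2v^2}q-(1-v^2)\Big].
$$

As $v\to0$, this tends to $4(2-q)/q$, matching Eq. (3). Without squeezing, it tends to $8/q$.

## Comparison with the measured gain

Reference [2] reports $\Delta\phi^2=3.73\times10^{-4}$ with amplification and $2.80\times10^{-3}$ for its reference. Each value combines the errors of two points of eight cycles. The inverse variances per cycle are therefore $2/(8\Delta\phi^2)=670$ and $89$. The first is close to $N/8=625$.

For $N=5000$ and $N\chi^2=3-\sqrt6$, Eq. (5) gives $G\approx16.3$. At $\beta=\pi/4$, Eq. (6) then gives $2.2\times10^5$ for $q=1$ and $1.9\times10^5$ for $q=0.9$. The gains in the table are the ratios of its entries to the measured reference.
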